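\documentclass{amsart}
\usepackage{mathtools, amssymb, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\bG{\mathbf{G}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{Spec}

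\begin{document}

\title[The field of moduli of hypersurfaces]{The field of moduli of smooth hypersurfaces and of singular plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every field of characteristic $0$ and all $n,d\ge 3$, we decide whether all smooth hypersurfaces of degree $d$ in $\PP^{n-1}$ have an equation over their field of moduli. With four exceptions in degree $3$, a prime $p$ can obstruct descent exactly when $n\ge pe$, where $e$ is the number of distinct powers of $1-d$ modulo $p$. The descent criterion given by this inequality holds in every characteristic.

We also show that Bresciani's theorem on plane curves of degree prime with $6$ needs neither smoothness nor characteristic $0$: it holds over any field, for any curve which contains no line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

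Let $k$ be a field, $K$ a separable closure and $\Gamma=\gal(K/k)$. A hypersurface $X\subset\PP^{n-1}_K$ \emph{has an equation over} a subfield $k'\subset K$ if, after a linear change of coordinates, it is cut out by a form with coefficients in $k'$. We are interested in how small $k'$ can be.

\subsection*{Fields of moduli}

The elements $\sigma\in\Gamma$ such that $\sigma X$ is projectively equivalent to $X$ form an open subgroup. Its fixed field $k_X$ is the \emph{field of moduli} of $X$, and it lies in every extension of $k$ over which $X$ has an equation.

\begin{question*}
For which $k$, $n$ and $d$ does every smooth hypersurface $X\subset\PP^{n-1}_K$ of degree $d$ have an equation over $k_X$?
\end{question*}

One may also ask for less. We say that $X$ \emph{has a model over} $k'$ if the pair $(\PP^{n-1}_K,X)$ descends to a hypersurface in a Brauer--Severi variety over $k'$.

\subsection*{Known results}

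For plane cubics the answer is positive, thanks to the $j$-invariant. B.~Huggins \cite{huggins} restricted the automorphism groups of smooth plane curves with no model over the field of moduli, and examples of such curves are given in \cite{huggins,artebani-quispe,badr-bars}.

Our starting point is the work of G.~Bresciani \cite{bresciani} (see also \cite{bresciani-real}). He proved that, in characteristic $0$, a smooth plane curve $C$ of degree $d$ has an equation over an extension of $k_C$ whose degree is at most $3$ and divides $d$. Thus $C$ has an equation over $k_C$ if $d$ is prime with $6$, or if $d$ is odd and $k=\RR$.

In higher dimension, T.~Yang \cite{yang} recently showed that smooth cubic surfaces in characteristic $0$ descend to the field of moduli. Bresciani, Vistoli and Yang \cite{bvy} and Bresciani and Yang \cite{by} give descent criteria in terms of a representation of the automorphism group, when the group is diagonalizable or the representation has dimension at most $3$. We know of no earlier answer to the question for general $n$, nor of a version of Bresciani's theorem on degrees prime with $6$ for singular curves or for arbitrary characteristic.

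\subsection*{New results}

For a prime $p$ and an integer $d\ge3$, set
\[e_p(d)=\#\{(1-d)^j \bmod p\ :\ j\ge0\}.\]
This is $1$ if $p\mid d$, it is $2$ if $p\mid d-1$, and otherwise it is the order of $1-d$ in $\FF_p^*$.

\begin{definition}
Let $n,d\ge3$. A prime $p$ is \emph{obstructing} for $(n,d)$ if
\[n\ge p\cdot e_p(d)\]
and $(p,n,d)$ is not one of $(2,4,3)$, $(3,3,3)$, $(3,4,3)$, $(3,5,3)$.
\end{definition}

Write $\cd_p(k)$ for the $p$-cohomological dimension of $\Gamma$. If $p\neq\cha k$, then $\cd_p(k)\le1$ if and only if $\br(k')[p]=0$ for all finite separable extensions $k'/k$ \cite[II, \S2.3]{serre}. In characteristic $0$, the question has the following complete answer.

\begin{theorem}\label{theorem:main}
Let $k$ be a field of characteristic $0$, and let $n,d\ge3$. The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item Every smooth hypersurface of degree $d$ in $\PP^{n-1}_K$ has an equation over its field of moduli.
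\item Every smooth hypersurface of degree $d$ in $\PP^{n-1}_K$ has a model over its field of moduli.
\item $\cd_p(k)\le1$ for every prime $p$ which is obstructing for $(n,d)$.
\end{enumerate}
\end{theorem}

For $n=3$ and $d\ge4$ the obstructing primes are the prime divisors of $\gcd(d,6)$. Hence \cite[Theorems 1.1 and 1.2]{bresciani} are instances of (iii)$\Rightarrow$(i). The next corollary shows that they cover all the positive cases, apart from cubic curves and cubic surfaces.

\begin{corollary}\label{corollary:pairs}
If $k$ is a number field or a $p$-adic field, the conditions of Theorem~\ref{theorem:main} hold if and only if either $n=3$ and $\gcd(d,6)=1$, or $d=3$ and $n\le4$. If $k=\RR$, they hold if and only if either $n=3$ and $d$ is odd, or $(n,d)=(4,3)$.
\end{corollary}

The theorem also gives information when descent fails. The \emph{index} of $X$ is the greatest common divisor of the degrees of the finite extensions of $k_X$ over which $X$ has an equation.

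\begin{corollary}\label{corollary:index}
In characteristic $0$, every prime factor of the index of a smooth hypersurface of degree $d$ in $\PP^{n-1}_K$ is obstructing for $(n,d)$. If $k$ is a number field, every obstructing prime divides the index of such a hypersurface with field of moduli $k$.
\end{corollary}

For quintics, for example, the primes $2,5,3,13,7$ first appear at $n=4,5,6,39,42$ respectively.

The positive half of Theorem~\ref{theorem:main} comes from a statement which is valid over any field, and which allows wild automorphisms.

\begin{theorem}\label{theorem:anychar}
Let $k$ be any field and $X\subset\PP^{n-1}_K$ a smooth hypersurface of degree $d$, with $n,d\ge3$. Assume that $\cd_p(k)\le1$ for every prime $p\neq\cha k$ such that $p\cdot e_p(d)\le n$. Then $X$ has a model over $k_X$. If moreover $k$ is perfect or $\cha k\nmid\gcd(n,d)$, then $X$ has an equation over $k_X$.
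\end{theorem}

For instance, over any field of characteristic $2$, smooth surfaces in $\PP^3$ of degree prime with $6$ and smooth threefolds in $\PP^4$ of degree prime with $15$ have an equation over the field of moduli. We do not determine the exact set of primes which obstruct descent in positive characteristic. It can be smaller than in characteristic $0$ even away from $\cha k$, see Remark~\ref{remark:eleven}.

\subsection*{Singular plane curves}

In the plane, smoothness turns out to be unnecessary.

\begin{theorem}\label{theorem:curves}
Let $k$ be any field and $C\subset\PP^2_K$ a curve of degree $d$, possibly singular, reducible or non-reduced, which contains no line over an algebraic closure of $K$. Then $C$ has an equation over an extension $k'\subset K$ of $k_C$ such that $[k':k_C]\le3$ and $[k':k_C]\mid d$.
\end{theorem}

In particular, over any field, a geometrically integral plane curve of degree prime with $6$ has an equation over its field of moduli. Likewise, an irreducible complex plane curve of odd degree has a real equation as soon as it is projectively equivalent to its conjugate. If lines are allowed as components, both statements fail in each degree $d\ge5$ to which they apply, see Remark~\ref{remark:lines}.

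\subsection*{A remark about the proofs}

The proofs in \cite{bresciani} go through the list of finite subgroups of $\PGL_3$. We avoid such lists by replacing the group of all semilinear symmetries of $X$ with a minimal subgroup which still surjects onto the Galois group. Its linear part is nilpotent, of order prime with the characteristic. This use of the Frattini argument goes back to T.~A.~Springer \cite{springer}. We show that each prime $p$ dividing the order of the linear part forces an automorphism of order $p$ with large eigenspaces, which a smooth hypersurface can have only if $n\ge p\cdot e_p(d)$. The counterexamples are general members of linear systems twisted by a cyclic algebra.

\subsection*{Notations and conventions}

A hypersurface is a non-zero effective divisor. A form is \emph{smooth} if it has no non-trivial common zero with its partial derivatives over an algebraic closure. For a form $f$ on a vector space $V$, we write $\aut(f)\subset\GL(V)$ for its stabilizer. We write $\mu_m$ for the group of $m$-th roots of $1$ in $K$, and $\zeta_m$ for a primitive one. Sections and cocycles are continuous.

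\section{The two main tools}

\subsection{Minimal supplements}

Give $\PGL_n(K)\rtimes\Gamma$ the product of the discrete and the profinite topology. This group acts semilinearly on $\PP^{n-1}_K$. Let $X$ be a hypersurface of degree $d$ with $k_X=k$. Its stabilizer $E_X$ is an open subgroup which surjects onto $\Gamma$, and the kernel $G_X$ is the group of projective automorphisms of $X$.

By Galois descent, $X$ has a model over $k$ if and only if $E_X\to\Gamma$ has a section. The Brauer class of the resulting Brauer--Severi variety is killed by $n$, and also by $d$ since there is a divisor of degree $d$. The class vanishes if the section fixes a point of $\PP^{n-1}(K)$. When it vanishes, $X$ has an equation over $k$. See \cite[Chapter 5]{gille-szamuely} for these facts.

\begin{definition}
A \emph{supplement} for $X$ is a compact subgroup $E\subset E_X$ which surjects onto $\Gamma$. It is a profinite group, and its \emph{kernel} $G=E\cap G_X$ is finite. It is \emph{minimal} if it contains no other supplement.
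\end{definition}

If $G_X$ is finite, then $E_X$ is a supplement. If a supplement exists, then one whose kernel has the least possible order is minimal.

\begin{lemma}\label{lemma:minimal}
Let $E$ be a minimal supplement with kernel $G$.
\begin{enumerate}[\upshape (a)]
\item An $E$-stable $G$-orbit in $\PP^{n-1}(K)$ is a single point.
\item $G$ is nilpotent. We write $G_p$ for its $p$-Sylow subgroup.
\item If $\cd_p(k)\le1$, then $G_p=1$. In particular, $\cha k\nmid|G|$.
\item If $G_p$ is abelian and $E\to\Gamma$ has a section over a $p$-Sylow subgroup of $\Gamma$, then $G_p=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed subgroup $H\subset E$ with $HG=E$ is a supplement, so it equals $E$. Taking for $H$ the stabilizer of a point of the orbit gives (a). By the Frattini argument we may also take the normalizer of a Sylow subgroup of $G$, and this gives (b).

Write $G=G_p\times G'$ and consider the extension
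\[1\to G_p\to E/G'\to\Gamma\to1.\]
If it has a section, the inverse image of the section in $E$ is a supplement with kernel $G'$, so $G_p=1$. A section exists if $\cd_p(k)\le1$ \cite[I, \S3.4, Proposition 16]{serre}, and this inequality holds for $p=\cha k$ \cite[II, \S2.2]{serre}. In case (d) a section exists because restriction to a $p$-Sylow subgroup is injective on $\mathrm{H}^2(\Gamma,G_p)$.
\end{proof}

Our source of sections is the following form of Hilbert's Theorem 90. It is a variant of the criterion for diagonal groups in \cite{by}.

\begin{lemma}\label{lemma:torus}
Let $T$ be a split torus over $k$ and $W$ a finite group of automorphisms of $T$. Let $E\subset(T(K)\rtimes W)\rtimes\Gamma$ be a compact subgroup which surjects onto $\Gamma$, with kernel a $W$-stable subgroup $G\subset T(K)$. Assume that the character lattice of $T/G$ has a basis permuted by $W$, as is the case if $W=1$. Then $E\to\Gamma$ has a section.
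\end{lemma}

\begin{proof}
Let $E$ act on $T(K)$, the elements of $T(K)$ acting by translation. The isogeny $T\to T/G$ is \'etale, so $T(K)/G=(T/G)(K)$. The induced action of $\Gamma=E/G$ on this set makes it a torsor under the twist of $T/G$ by the homomorphism $\Gamma\to W$. The twisted torus is quasi-trivial, hence the torsor has a fixed point by Shapiro's lemma and Hilbert's Theorem 90. This is an $E$-stable $G$-orbit in $T(K)$. As $G$ acts freely, the stabilizer of a point of the orbit maps isomorphically onto $\Gamma$.
\end{proof}

\subsection{Automorphisms of the general member of a linear system}

In this subsection $\cha K=0$, and forms have degree $d\ge3$.

A \emph{decomposition} of a form $f$ on $V$ is a splitting $V=\bigoplus V_i$ into non-zero subspaces such that $f(\sum v_i)=\sum f(v_i)$ for $v_i\in V_i$. We need a theorem of D.~K.~Harrison.

\begin{theorem}[{\cite[Proposition 2.3]{harrison}}]\label{theorem:harrison}
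If the partial derivatives of $f$ are linearly independent, for instance if $f$ is smooth, then $f$ has a decomposition into indecomposable summands, and the subspaces $V_i$ in it are unique up to order.
\end{theorem}

In particular, automorphisms of $f$ permute these subspaces, and the Fermat form $x_1^d+\dots+x_m^d$ has automorphism group $\mu_d^m\rtimes S_m$.

Let $R(f)$ be the Jacobian ring of $f$, that is, the quotient of the polynomial ring by the partial derivatives of $f$. For the Fermat form, the monomials with all exponents at most $d-2$ are a basis of $R(f)$.

\begin{lemma}\label{lemma:generic}
Let $S$ be a linear space of forms of degree $d$ in $m\ge3$ variables, and $f_0\in S$ a smooth form. Let $H\subset\aut(f_0)$ be the subgroup fixing pointwise the image of $S$ in $R(f_0)$. If $H$ fixes $S$ pointwise, then $\aut(f)=H$ for all $f$ in a dense open subset of $S$.
\end{lemma}

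\begin{proof}
Let $S^\circ\subset S$ be the open set of smooth forms and $\mathcal{A}\to S^\circ$ the group scheme with fibres $\aut(f)$. It is finite, because smooth hypersurfaces are properly stable and the action on the properly stable locus is proper \cite[Proposition 4.2, Corollary 2.5]{git}. Its fibres are reduced. Hence its base change to the completed local ring $O$ of $S$ at $f_0$ is a disjoint union of schemes $\spec O/I_g$, indexed by $g\in\aut(f_0)$. For general $f$, the order of $\aut(f)$ is the number of $g$ with $I_g=0$.

Suppose $I_g=0$ and let $s\in S$. Then $g$ lifts to an automorphism $g(1+\epsilon\theta)$ of $f_0+\epsilon s$ over $K[\epsilon]/(\epsilon^2)$. This says that $s-s\circ g$ is the derivative of $f_0$ along the linear vector field $\theta$, so it vanishes in $R(f_0)$. Thus $g\in H$. We get $|\aut(f)|\le|H|$ for general $f$, while $H\subset\aut(f)$ by assumption.
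\end{proof}

\section{Descent of smooth hypersurfaces}

The next proposition does not require smoothness. The use of determinants in its proof is borrowed from \cite{bvy}, where diagonalizable groups are treated.

\begin{proposition}\label{proposition:element}
Let $f$ be a form of degree $d$ on $V=K^n$, and $E$ a minimal supplement for the hypersurface $f=0$, with kernel $G$. If a prime $p$ divides $|G|$, there exists $g\in\aut(f)$ of order $p$ such that each eigenvalue of $g$ other than $1$ has multiplicity divisible by $p$.
\end{proposition}

\begin{proof}
We have $p\neq\cha k$ by Lemma~\ref{lemma:minimal}(c). Let $P$ be a $p$-Sylow subgroup of $E$. Then $P\cap G=G_p$, and the image $\Gamma_p$ of $P$ is a $p$-Sylow subgroup of $\Gamma$.

We first lift $P$ to a group preserving an equation. Let $\tilde P$ be the inverse image of $P$ in $\GL(V)\rtimes\Gamma$, and write $hf=c(h)f$ for $h\in\tilde P$. The map $c$ induces a cocycle $P\to K^*/K^{*d}$. The target is trivial in characteristic $0$ and is killed by a power of $\cha k$ otherwise, so this cocycle is a coboundary. After rescaling $f$, we may assume that $c$ takes values in $K^{*d}$. The stabilizer of $f$ in $\tilde P$ is then a profinite extension of $P$ by $\mu_d$. Let $Q$ be a $p$-Sylow subgroup of this stabilizer. It surjects onto $P$, and the finite $p$-group $H=Q\cap\GL(V)$ surjects onto $G_p$.

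The group $Q$ permutes the isotypic components $V_\rho$ of $V$ under $H$. Call $V_\rho$ \emph{good} if it is $Q$-stable and $p\nmid\dim V_\rho$. Irreducible representations of $H$ over $K$ have degree a power of $p$, so $H$ acts by scalars on each good component. Let $N\subset H$ be the subgroup acting trivially on all good components. It is normal in $Q$.

Suppose that $N=1$. Then $H$ is abelian. Since the good components have dimension prime with $p$, the group $H$ acts faithfully on the sum of their determinant lines. Choosing a basis of each of these lines, we embed $Q$ in $(K^*)^r\rtimes\Gamma_p$. By Lemma~\ref{lemma:torus}, applied over the fixed field of $\Gamma_p$, the map $Q\to\Gamma_p$ has a section, and hence so does $P\to\Gamma_p$. Lemma~\ref{lemma:minimal}(d) gives $G_p=1$, contrary to the hypothesis.

Therefore $N$ is a non-trivial finite normal subgroup of the pro-$p$ group $Q$, and it contains an element $g$ of order $p$ which is central in $Q$. As $\Gamma_p$ acts trivially on $\mu_p$, each eigenspace of $g$ is $Q$-stable. It is also a sum of components $V_\rho$, and none of them is good if the eigenvalue is not $1$. A $Q$-orbit of components which are not good either has length divisible by $p$, or consists of one component of dimension divisible by $p$. The statement follows.
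\end{proof}

Smoothness enters through the following observation. The role of the powers of $1-d$ is known from the work of V.~Gonz\'alez-Aguilera and A.~Liendo on orders of automorphisms \cite{gonzalez-liendo}.

\begin{lemma}\label{lemma:eigen}
Let $f$ be a smooth form of degree $d$ on $V$, and let $g\in\aut(f)$ be diagonalizable, with eigenspaces $V_\lambda$. Then $\dim V_{\lambda^{1-d}}\ge\dim V_\lambda$ for all $\lambda\in K^*$.
\end{lemma}

\begin{proof}
If $\lambda^d=1$ there is nothing to prove. Otherwise $f$ vanishes on $V_\lambda$. For $v\in V_\lambda$, the differential of $f$ at $v$ vanishes on $V_\nu$ unless $\lambda^{d-1}\nu=1$. So the singular points of $f=0$ lying in $\PP(V_\lambda)$ are cut out by $\dim V_{\lambda^{1-d}}$ equations. There are no such points, hence there are at least $\dim V_\lambda$ equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:anychar}]
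Since $\cd_p(k_X)\le\cd_p(k)$, we may assume $k_X=k$. The group $G_X$ is finite: this is classical for $n=3$, and is proved in \cite{matsumura-monsky} for $n\ge4$. Let $E$ be a minimal supplement, with kernel $G$.

Suppose that a prime $p$ divides $|G|$. By Lemma~\ref{lemma:minimal}(c), $p\ne\cha k$ and $\cd_p(k)>1$. By Proposition~\ref{proposition:element}, an equation of $X$ has an automorphism of order $p$ with an eigenvalue $\zeta\neq1$ of multiplicity at least $p$. By Lemma~\ref{lemma:eigen}, each of the $e_p(d)$ distinct numbers $\zeta^{(1-d)^j}$, $j\ge0$, is an eigenvalue of multiplicity at least $p$. Thus $n\ge p\cdot e_p(d)$, which contradicts the hypothesis.

So $G=1$ and $X$ has a model over $k$. The corresponding Brauer class is killed by $\gcd(n,d)$. If $p\neq\cha k$ divides $\gcd(n,d)$, then $p\cdot e_p(d)=p\le n$, and hence $\br(k)[p]=0$. If $k$ is perfect of characteristic $p$, then again $\br(k)[p]=0$. This proves the last assertion.
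\end{proof}

Next we deal with the exceptions in degree $3$.

\begin{proposition}\label{proposition:cubics}
Let $\cha k=0$ and let $X\subset\PP^{n-1}_K$ be a smooth cubic. If $n\in\{3,4\}$, or if $n=5$ and $\cd_2(k)\le1$, then $X$ has an equation over $k_X$.
\end{proposition}

\begin{proof}
We may assume $k_X=k$. If $n=3$, take a Weierstrass equation over $k$ with the same $j$-invariant as $X$. If $n=4$, we use Yang's theorem \cite[Theorem A]{yang} that in characteristic $0$ a smooth del Pezzo surface of degree at least $3$ descends to its field of moduli. The anticanonical embedding of the descended surface gives an equation.

Let $n=5$, and let $G$ be the kernel of a minimal supplement. If $G=1$ we are done, because $\gcd(5,3)=1$. Otherwise the previous proof shows that $G$ is a $3$-group. By Proposition~\ref{proposition:element}, in suitable coordinates the equation $f$ is fixed by $\diag(\zeta_3,\zeta_3,\zeta_3,1,1)$, so that $f=f_1(x_1,x_2,x_3)+f_2(x_4,x_5)$. Both summands are smooth, and we may take $f_2=x_4^3+x_5^3$. As $f$ is equivalent to all its Galois conjugates, Theorem~\ref{theorem:harrison} shows that the same is true for $f_1$. We conclude by the case $n=3$.
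\end{proof}

\begin{remark}\label{remark:eleven}
The hypothesis of Theorem~\ref{theorem:anychar} is not always necessary in positive characteristic, even for large $n$. Let $k$ be the fixed field of a $31$-Sylow subgroup of the absolute Galois group of $\FF_{11}(t)$, so that $\cd_{31}(k)=2$. Take $d=3$ and $n=310=31\cdot e_{31}(3)$. We claim that every smooth cubic $f=0$ in $\PP^{n-1}_K$ has an equation over its field of moduli.

If not, since $\gcd(n,d)=1$, the kernel of a minimal supplement over the field of moduli is a non-trivial $31$-group. By Proposition~\ref{proposition:element} and Lemma~\ref{lemma:eigen}, $f$ has an automorphism whose eigenvalues are exactly the $\zeta_{31}^{(-2)^j}$, $j\in\ZZ/10$. Let $x_{j,i}$ be coordinates on the $j$-th eigenspace. The exponents $(-2)^j$ are the residues $\pm2^a$ modulo $31$. Binary expansions show that a sum of three powers of $2$ is non-zero modulo $31$, and that $2^a+2^b\equiv2^c$ forces $2^a\equiv2^b$. So all monomials of $f$ have the form $x_{j,i}x_{j,i'}x_{j+1,i''}$. Since $(-2)^{10}=1$ in $\FF_{11}$, we get
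\[\sum_{j,i}(-2)^jx_{j,i}\frac{\partial f}{\partial x_{j,i}}=0.\]
But the partial derivatives of $f$ are a regular sequence of quadrics, and have no linear syzygy.
\end{remark}

\section{Smooth hypersurfaces with no model}

In this section $\cha k=0$.

\begin{theorem}\label{theorem:examples}
Let $p$ be obstructing for $(n,d)$, and let $D$ be a cyclic division algebra of degree $p$ over $k$. There exists a smooth hypersurface of degree $d$ in $\PP^{n-1}_K$ with field of moduli $k$ such that every finite extension of $k$ over which it has a model splits $D$.
\end{theorem}

Fix $p$ and $d$, and let $m\ge3$ be the least integer such that $p$ is obstructing for $(m,d)$. There are five cases.
\[
\begin{array}{c|c|c|c|c|c}
 & p\nmid d,\ (p,d)\ne(2,3) & (p,d)=(2,3) & p=2\mid d & 2\neq p\mid d,\ d\neq3 & p=d=3\\ \hline
m & p\cdot e_p(d) & 5 & 3 & p & 6
\end{array}
\]

It is enough to find an example for $n=m$ whose equation $f$ is indecomposable. Indeed, the form $f+z_1^d+\dots+z_{n-m}^d$ is then smooth and equivalent to its conjugates. By Theorem~\ref{theorem:harrison}, every semilinear symmetry of the corresponding hypersurface stabilizes the subspace $z_1=\dots=z_{n-m}=0$. So a model of this hypersurface yields a model of $f=0$.

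To check indecomposability, we use the following fact. If $f$ is decomposable, then $\aut(f)$ contains $\mu_d\times\mu_d$, and in particular an element with exactly two distinct eigenvalues, $1$ and $\zeta_d$.

\subsection{The twisting group}

Write $D$ as the cyclic algebra $(\chi,a)$, with $\chi:\Gamma\to\ZZ/p$ and $a\in k^*$. Let $u\in\GL_p(k)$ be the companion matrix of $t^p-a$. The cocycle $\gamma\mapsto u^{\chi(\gamma)}$, with values in $\PGL_p(K)$, has Brauer class $\alpha=\pm[D]$ \cite[\S2.5]{gille-szamuely}. Choose $b\in K$ with $b^p=a$. The scalars $\mu_p$ and the matrix $u/b$ generate a $\Gamma$-stable subgroup $A\simeq(\ZZ/p)^2$ of $\GL_p(K)$, and $\Gamma$ acts trivially on $A/\mu_p$. Hence
\[\cE=\{(\xi\,(u/b)^{\chi(\gamma)},\gamma)\ :\ \xi\in\mu_p,\ \gamma\in\Gamma\}\subset A\rtimes\Gamma\]
is a subgroup. It is an extension of $\Gamma$ by $\mu_p$.

For $w\in\ZZ/p$, let $W_w$ be $K^p$ with $(x,\gamma)\in\cE$ acting by $v\mapsto x^w\gamma(v)$. An element $\xi\in\mu_p$ acts as the scalar $\xi^w$. The induced action of $\Gamma$ on $\PP(W_w)$ defines a Brauer--Severi variety of class $w\alpha$. In particular, if $\cE\to\Gamma$ has a section over $\gal(K/k')$, then $W_1$ descends to $k'$ and $\alpha_{k'}=0$.

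In each of the five cases we give a semilinear action of $\cE$ on $\PP^{m-1}_K$ and a space $S$ of forms of degree $d$, containing a smooth form, such that
\begin{equation}\label{eq:star}
\text{$\cE$ stabilizes $\PP(S)$, acts on it through $\Gamma$, and has a fixed point in it.}
\end{equation}
Then $\PP(S)$ descends to a projective space over $k$, so the fixed points are Zariski dense. We compute the group $H$ of Lemma~\ref{lemma:generic} and check that it fixes $S$ pointwise. We can then choose a fixed point $[f]$ with $f$ smooth and $\aut(f)=H$. The hypersurface $X=\{f=0\}$ has field of moduli $k$, and $E_X$ is generated by the images of $H$ and $\cE$.

In the first three cases $\cE$ acts semilinearly on a vector space $V$, given as a direct sum, and $\mu_p$ fixes $S$ pointwise. Then \eqref{eq:star} follows from Galois descent for $S$. We will find that $H$ acts by a scalar on each summand $V_i$. Therefore every section of $E_X$ over $\gal(K/k')$ induces on $\PP(V_i)$ the action given by $\cE$. Two of the summands will have classes $\alpha$ and $w\alpha$, with $w\neq1$ in $\ZZ/p$. Twisted linear subvarieties of a Brauer--Severi variety all have the same class \cite[\S5.3]{gille-szamuely}, so a model over $k'$ forces $\alpha_{k'}=0$, as required. In these three cases it thus remains to compute $H$ and to check that $f$ is indecomposable.

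\subsection{The case $p\nmid d$, $(p,d)\neq(2,3)$}

Let $\Omega\subset\ZZ/p$ be the set of the $e=e_p(d)$ powers of $1-d$, and write $w^+=(1-d)w$. Note that $1^+\neq1$. Take $V=\bigoplus_{w\in\Omega}W_w$, with coordinates $x_{w,1},\dots,x_{w,p}$ on $W_w$. Let $S$ be spanned by the products of a form of degree $d-1$ on $W_w$ and a linear form on $W_{w^+}$, for $w\in\Omega$. Set
\[q=\sum_{w\in\Omega}x_w^{d-1}x_{w^+},\qquad f_0=\sum_{j=1}^pq\big((x_{w,j})_{w\in\Omega}\big)\in S.\]

\begin{lemma}\label{lemma:q}
The form $q$ is smooth and indecomposable. For each $w\in\Omega$, the monomials $x_w^{d-1}$ and $x_wx_{w^+}$ are non-zero in $R(q)$.
\end{lemma}

\begin{proof}
Assume first $p\mid d-1$. Then $d\ge4$ and $q=x_1^{d-1}x_0+x_0^d$. The partial derivatives are $(d-1)x_1^{d-2}x_0$ and $x_1^{d-1}+dx_0^{d-1}$, which gives smoothness and the last assertion. If $q$ were decomposable, it would be equivalent to a binary Fermat form, and its automorphisms would have order dividing $2d$. But $x_1\mapsto\zeta_{d-1}x_1$ has order $d-1$, which does not divide $2d$.

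Assume now $p\nmid d-1$. Then $w\mapsto w^+$ is a cyclic permutation of $\Omega$, and $2\le e<p$. We have
\[\partial q/\partial x_{w^+}=x_w^{d-1}+(d-1)x_{w^+}^{d-2}x_{w^{++}}.\]
At a common zero of these forms, $x_{w^+}=0$ implies $x_w=0$, so all coordinates vanish if one does. If none vanishes, multiplying the $e$ equations gives $1=(1-d)^e$, which is false. Thus $q$ is smooth.

The partial derivatives are binomials, and they are eigenvectors of the automorphism $\tau=\diag(\zeta_p^w)_{w\in\Omega}$ of $q$ with distinct eigenvalues. So the ideal they generate contains no monomial of degree at most $d-1$.

Finally, $\tau$ has order $p$ and permutes the indecomposable summands of $q$, of which there are fewer than $p$. Hence it stabilizes each of them. By Lemma~\ref{lemma:eigen}, the summand on which $\zeta_p$ is an eigenvalue has dimension at least $e$, so it is the only one.
\end{proof}

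The form $f_0$ is therefore smooth, and $R(f_0)=R(q)^{\otimes p}$. Let $g\in H$. By Theorem~\ref{theorem:harrison}, $g$ permutes the $p$ summands of $f_0$, and hence the tensor factors. For $j\neq j'$, it fixes the classes of
\[x_{w,j}^{d-1}\cdot x_{w^+,j'}\qquad\text{and}\qquad x_{w,j}^{d-2}\cdot x_{w,j'}x_{w^+,j'},\]
which are non-zero pure tensors by Lemma~\ref{lemma:q}. The multidegree of the first one shows that $g$ stabilizes each summand. The second one then shows that $x_{w,j}^{d-2}$ is an eigenvector of $g$ in the $j$-th factor. Since $R(q)$ has no relations in degree $d-2$, the variable $x_{w,j}$ is itself an eigenvector, say with eigenvalue $t_{w,j}$. Comparing the two monomials, we find that $t_{w,j}=t_w$ does not depend on $j$, and that $t_w^{d-1}t_{w^+}=1$.

So $H$ acts by scalars on each $W_w$ and fixes $S$ pointwise. The character $t_1$ embeds $H$ in $K^*$. Thus $H$ is cyclic and $f$ is indecomposable.

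\subsection{The case $(p,d)=(2,3)$}

Take $V=W_1\oplus K^3$, where $\cE$ acts on $K^3$ through the standard action of $\Gamma$, so that this summand has class $0$. Let $S$ be the space of all $\mu_2$-invariant cubics. In suitable coordinates $z_1,\dots,z_5$ over $K$, the generator of $\mu_2$ acts as the permutation $\tau=(12)(34)$. Let $f_0\in S$ be the Fermat cubic in these coordinates.

An element $g\in H$ is a monomial matrix which fixes $M+\tau M$ for each squarefree cubic monomial $M$. Taking $M=z_1z_2z_5$, $z_3z_4z_5$ and $z_1z_3z_5$, we see that its underlying permutation is $1$ or $\tau$. If $g$ is diagonal, then it fixes every $M$, so it is a scalar. Hence $H=\mu_3\times\langle\tau\rangle$, which fixes $S$ pointwise. Its image in $\PGL_5(K)$ has order $2<d$, so $f$ is indecomposable.

\subsection{The case $p=2$, $d$ even}\label{sect:even}

Take $V=W_1\oplus K$, with coordinates $x_1,x_2,y$. Let $S$ be the space of all $\mu_2$-invariant forms of degree $d$, and $f_0$ the Fermat form. An element of $H$ fixes $x_1^{d-2}y^2$, $x_2^{d-2}y^2$ and $x_1^{d-3}x_2y^2$. The first two monomials force it to be diagonal, and then it has the form $\diag(t,t,\pm t)$ with $t^d=1$. So $H$ fixes $S$ pointwise. Its image in $\PGL_3(K)$ has order $2<d$, and $f$ is indecomposable.

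\subsection{The cases $p$ odd, $p\mid d$}

Let $\delta(t)=\diag(1,t,\dots,t^{p-1})$, and let $c\in\GL_p(k)$ be the matrix of the cyclic shift of the coordinates $x_i$, $i\in\ZZ/p$. In $\PGL_p(K)$, the element $v=\delta(b)^{-1}c$ has order $p$ and commutes with $\delta(\mu_p)$. Moreover $\gamma(v)=\delta(b/\gamma b)\,v$ for $\gamma\in\Gamma$. So $\xi\mapsto\delta(\xi)$, $u/b\mapsto v$ defines a $\Gamma$-equivariant embedding of $A$ in $\PGL_p(K)$, and hence an embedding of $\cE$ in $\PGL_p(K)\rtimes\Gamma$. If $d=3$, we tensor with $K^2$, so that there are six coordinates $x_i,x_i'$, $i\in\ZZ/3$.

Let $S$ be the space of forms of degree $d$ invariant under $\delta(\mu_p)$. As $p$ is odd, $S$ contains $(x_0\cdots x_{p-1})^{d/p}$, which is fixed by $\cE$ up to scalars. Since $\cE$ permutes the eigenspaces of $\delta(\mu_p)$ on forms, \eqref{eq:star} holds. Let $f_0\in S$ be the Fermat form, and let $g\in H$.

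If $d\ne3$, then $d\ge5$ and $g$ fixes all the monomials $x_{i-1}x_i^{d-2}x_{i+1}$. So $g$ is diagonal, with entries $t_i\in\mu_d$ such that $t_{i-1}t_{i+1}=t_i^2$. If $d=3$, then $g$ fixes the eight monomials containing one variable from each pair $\{x_i,x_i'\}$. So $g$ is diagonal, with the same entry $t_i\in\mu_3$ on $x_i$ and $x_i'$, and $t_0t_1t_2=1$. This gives again $t_{i-1}t_{i+1}=t_i^2$.

In both cases $t_{i+1}/t_i$ does not depend on $i$, so $H=\mu_d\cdot\delta(\mu_p)$, which fixes $S$ pointwise. The non-scalar elements of $H$ have $p\ge3$ distinct eigenvalues, hence $f$ is indecomposable. Finally $E_X=\cE$, so a model over $k'$ forces $\alpha_{k'}=0$. This completes the proof of Theorem~\ref{theorem:examples}.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The implication (i)$\Rightarrow$(ii) is clear. The implication (iii)$\Rightarrow$(i) is Proposition~\ref{proposition:cubics} if $d=3$ and $n\le5$, and Theorem~\ref{theorem:anychar} otherwise.

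Suppose that $\cd_p(k)>1$ for an obstructing prime $p$. Some finite extension of $k$ carries a Brauer class of order $p$. After a further extension of degree prime with $p$, the class is still non-zero and is split by a tower of cyclic extensions of degree $p$. Over the last field $k'$ of the tower which does not split it, it is the class of a cyclic division algebra of degree $p$. Theorem~\ref{theorem:examples}, applied over $k'$, gives a smooth $X$ with $k_X\subset k'$ and with no model over $k'$. So (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:pairs}]
Over number fields and $p$-adic fields the Brauer group has elements of every prime order, so (iii) says that no prime is obstructing. Over $\RR$, it says that $2$ is not obstructing. As $e_2(d)\le2$, the prime $2$ is obstructing for all $n\ge4$ with $(n,d)\ne(4,3)$. No prime is obstructing for $(3,3)$ or $(4,3)$. For $n=3$ and $d\ge4$, the obstructing primes are those dividing $\gcd(d,6)$.
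\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:index}]
If $p$ is not obstructing, the fixed field of a $p$-Sylow subgroup of $\gal(K/k_X)$ satisfies (iii). So $X$ has an equation over this field, and hence over a finite extension of $k_X$ of degree prime with $p$. The second assertion follows from Theorem~\ref{theorem:examples}, since a number field has cyclic division algebras of every prime degree.
\end{proof}

\section{Plane curves}

We now prove Theorem~\ref{theorem:curves}. The field $k$ is again arbitrary, $C$ is a plane curve of degree $d$ containing no line, and we may assume $k_C=k$. A supplement for $C$ exists: this is clear if $G_C$ is finite, and the general case is Lemma~\ref{lemma:infinite}. Fix a minimal supplement $E$. By Lemma~\ref{lemma:minimal}, its kernel $G$ is nilpotent of order prime with the characteristic.

Let $T\subset\PGL_3$ be the diagonal torus. An element of $T(K)$ which is fixed by the cyclic permutation of the coordinates has the form $\diag(1,\xi,\xi^2)$ with $\xi^3=1$.

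The inverse image $\tilde G$ of $G$ in $\GL_3(K)$ is generated by the scalars and by a finite group of order prime with the characteristic. If $\cha k\ne3$, take the inverse image of $G$ in $\SL_3(K)$. If $\cha k=3$, then $G$ lifts to $\GL_3(K)$, because the obstruction in $\mathrm{H}^2(G,K^*)$ is killed by $3$ and by $|G|$. Thus $K^3$ is a sum of absolutely irreducible representations of $\tilde G$, and $E$ permutes the isotypic components. It follows that one of the next four cases holds.

\subsection{$G$ is trivial}

Then $C$ has a model in a Brauer--Severi surface over $k$. The surface is split by a separable extension of degree $1$ or $3$, and it is already split if $3\nmid d$.

\subsection{$E$ stabilizes a line}

Call the line $L$. As in the work of D\`ebes and Emsalem \cite{debes-emsalem}, the action of $\Gamma=E/G$ on $L/G$ descends this curve to a smooth conic $B$ over $k$. There is an extension $k'\subset K$ of $k$, of degree at most $2$, with $B(k')\ne\emptyset$. Since $L\not\subset C$, the intersection $C\cap L$ is an $E$-invariant divisor of degree $d$ on $L$. Its push-forward descends to a divisor of degree $d$ on $B$. So if $d$ is odd we can take $k'=k$.

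We claim that $C$ has an equation over $k'$. Consider the fibre of $L\to L/G$ over a point of $B(k')$. Its points are $K$-rational, since their residue fields are purely inseparable over $K$, of degree dividing $|G|$. They form a $G$-orbit, which is stable under the inverse image of $\gal(K/k')$ in $E$. Let $x$ be one of them and $E'$ its stabilizer in this inverse image. Then $E'$ surjects onto $\gal(K/k')$.

In coordinates adapted to the flag $x\in L$, the elements of $E'$ are triangular, and taking diagonal parts gives a homomorphism $E'\to T(K)\rtimes\gal(K/k')$. It is injective, as $G$ has no non-trivial unipotent element. By Lemma~\ref{lemma:torus}, $E'\to\gal(K/k')$ has a section. The section fixes $x$, and the claim follows.

\subsection{$G$ is diagonal, and $E$ permutes the coordinate points transitively}

The image $W$ of $E$ in $S_3$ contains the $3$-cycles. The group $G$ is normal in $E$ and, like every finite subgroup of $T(K)$, it is $\Gamma$-stable. So it is $W$-stable. The character lattice $M$ of $T/G$ is then a lattice in the Euclidean plane $\{a\in\RR^3:\sum a_i=0\}$, stable under a rotation of order $3$. Hence its shortest vectors are the vertices of a regular hexagon, and any two distinct, non-opposite vertices form a basis.

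Let $E'\subset E$ be the stabilizer of a coordinate point. It contains $G$, and its image in $\Gamma$ is $\gal(K/k')$ for a cubic extension $k'/k$. Its image in $W$ is trivial or generated by a reflection. Any reflection of a regular hexagon exchanges two non-opposite vertices, so Lemma~\ref{lemma:torus} gives a section of $E'\to\gal(K/k')$. The section fixes a point, hence $C$ has an equation over $k'$. If $3\mid d$, we are done.

Assume $3\nmid d$; we show that $G=1$, so that we are in the first case. For $p\ne3$, the group $\gal(K/k')$ contains a $p$-Sylow subgroup of $\Gamma$, so $G_p=1$ by Lemma~\ref{lemma:minimal}(d). If the $3$-group $G$ is non-trivial, it has a non-trivial element fixed by the $3$-cycles, so it contains $\diag(1,\zeta_3,\zeta_3^2)$. Then $b+2c$ has the same value modulo $3$ for all monomials $x^ay^bz^c$ in the equation of $C$. The set of these monomials is $W$-stable, so $b+2c\equiv c+2a\pmod3$. This gives $d=a+b+c\equiv0\pmod 3$, a contradiction.

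\subsection{$\tilde G$ is irreducible}

We show that this case does not occur. Let $z$ be any element of prime order in the centre of $G$; there is one because $G$ is nilpotent. Taking commutators of lifts with a lift of $z$ defines a character of $G$. It has values in $\mu_3$, since commutators have determinant $1$, and it is non-trivial by Schur's lemma. So a lift of $z$ is conjugate in $\tilde G$ to $\zeta_3$ times itself. In suitable coordinates, therefore, $z=\diag(1,\zeta_3,\zeta_3^2)$, and $G$ acts transitively by cyclic permutations on the set $F_z$ of its three fixed points.

By Lemma~\ref{lemma:minimal}(a), $F_z$ is not $E$-stable, so $\langle z\rangle$ is not the whole centre of $G$. A diagonal element which commutes with an element permuting $F_z$ cyclically and non-trivially lies in $\langle z\rangle$. Hence the centre contains a non-diagonal element, and then $G\cap T(K)=\langle z\rangle$ for the same reason. Thus $G$ is abelian of order $9$.

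A $3$-Sylow subgroup $P$ of $E$ contains $G$ and centralizes an element of $G$ of order $3$, which we may take as $z$. Then $P$ stabilizes $F_z$. The stabilizer $P'\subset P$ of a point of $F_z$ has the same image in $\Gamma$ as $P$. Being a pro-$3$ group, it fixes all three points, so $P'\subset T(K)\rtimes\Gamma$. By Lemma~\ref{lemma:torus}, $E\to\Gamma$ has a section over a $3$-Sylow subgroup. Lemma~\ref{lemma:minimal}(d) gives $G=1$, which is absurd. This completes the proof of Theorem~\ref{theorem:curves}.

\begin{remark}\label{remark:lines}
Take $k=\RR$ and let $X$ be the smooth curve of even degree $d\ge4$ constructed in \S\ref{sect:even}. The line $y=0$ is stable under $E_X$, so its union with $X$ has the same group of semilinear symmetries as $X$. This union is a reduced curve of degree $d+1$ with field of moduli $\RR$ and with no real model.
\end{remark}

\appendix

\section{Curves with infinitely many automorphisms}

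\begin{lemma}\label{lemma:infinite}
Let $C\subset\PP^2_K$ be a curve with field of moduli $k$ which contains no line over an algebraic closure of $K$. Then $C$ has a supplement.
\end{lemma}

\begin{proof}
Let $\bG$ be the Zariski closure of $G_C$ in $\PGL_{3,K}$. It is a smooth group with $\bG(K)=G_C$. Its identity component $\bG^\circ$ either is unipotent or contains a non-trivial torus.

\textbf{Case 1: $\bG^\circ$ is unipotent.} Choose a finite Galois extension $k'/k$ containing the coefficients of the equation of $C$, and so large that the stabilizer $E'$ of $C$ in $\PGL_3(k')\rtimes\gal(k'/k)$ surjects onto $\gal(k'/k)$. The group $U=E'\cap\bG^\circ(K)$ is nilpotent, normal and of finite index in $E'$. In positive characteristic $U$ is torsion, so $E'$ is locally finite. In characteristic $0$, the group $U=\bG^\circ(k')$ has an $E'$-stable central series whose quotients are $\QQ$-vector spaces, so $E'\to E'/U$ splits. In both cases some finite subgroup of $E'$ surjects onto $\gal(k'/k)$. Its inverse image in $\PGL_3(k')\rtimes\Gamma$ is a supplement.

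\textbf{Case 2: a maximal torus $T_0$ of $\bG^\circ$ is non-trivial.} We show that $C$ has an equation over $k$, and hence a supplement with trivial kernel. Choose coordinates in which $T_0$ is diagonal. The equation $f$ of $C$ is an eigenvector of $T_0$, so its Newton polygon is a segment. As no variable divides $f$, the segment meets all three sides of the triangle of exponents, so it joins a vertex to the opposite side. Up to permuting the coordinates,
\[f=\sum_{i=0}^rc_i\,(x^ay^b)^iz^{(a+b)(r-i)},\qquad c_0=1,\quad c_r\neq0,\quad\gcd(a,b)=1.\]
We have $a,b>0$, since $C$ is not a union of lines. Thus $T_0=\{\diag(t^b,t^{-a},1)\}$.

Maximal tori of a smooth connected affine group over a separably closed field are conjugate by rational points \cite[Theorem C.2.3]{cgp}. So for each $\sigma\in\Gamma$ there is a projective transformation which maps $\sigma C$ to $C$ and normalizes $T_0$. It is diagonal, unless $a=b=1$ and it exchanges the first two coordinate points. In the latter case we compose it with the symmetry $x\leftrightarrow y$ of $C$. Hence there is $\lambda_\sigma\in K^*$ with $\sigma(c_i)=\lambda_\sigma^ic_i$ for all $i$.

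Let $h$ be the largest integer prime with the characteristic which divides all $i$ with $c_i\ne0$. Then $\lambda_\sigma^h$ is determined by $\sigma$, so it is a cocycle. By Hilbert's Theorem 90, and since $K^*$ is $h$-divisible, $\lambda_\sigma^h=\sigma(\nu^h)/\nu^h$ for some $\nu\in K^*$. It follows that $c_i\nu^{-i}\in k$ for all $i$. As $\gcd(a,b)=1$, there is a diagonal change of coordinates which fixes $z$ and multiplies $x^ay^b$ by $\nu^{-1}$. It turns $f$ into a form with coefficients in $k$.
\end{proof}

\end{document}
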